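\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ep}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\E}{\mathbb{E}}

\title{Sharing a multiple access channel without a global clock:\\ nearly tight bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study mutual exclusion among $n$ labeled processes whose only means of communication is a multiple access channel without collision detection. Bienkowski, Klonowski, Korzeniowski and Kowalski proved that every algorithm that never violates exclusion has expected makespan at least $n/2$. For processes that know $n$ but have no global clock, they gave a fair algorithm with makespan $O(n\log^2 n)$. We improve both bounds in this setting. Every algorithm, even a randomized one, has expected makespan $\Omega(n\log n/(\log\log n)^2)$, and there is a fair deterministic algorithm with makespan $O(n\log n)$. The same two bounds hold for the deterministic wake-up problem with local clocks, for which the best previous bounds were $\Omega(n)$ and $O(n\log^2 n/\log\log n)$.
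\end{abstract}

\section{Introduction}

This paper concerns the time needed to grant exclusive access to a shared channel when the requests have to be coordinated over that same channel. There are $n$ processes, with labels $0,\dots,n-1$, and they operate in synchronous rounds. Any process may ask for the channel at any moment. We work in the model of Czyzowicz, G\k{a}sieniec, Kowalski and Pelc~\cite{CGKP} and of Bienkowski, Klonowski, Korzeniowski and Kowalski~\cite{BKKK}, which we recall first.

\paragraph{Multiple Access Channel (MAC).}
In a round, a process may transmit or listen, but not both. A round is \emph{successful} if exactly one process transmits, and then all listeners hear its message. A message may contain a label. Three optional capabilities are usually considered. With \emph{collision detection} (CD), a listener can tell a round with several transmitters from a round with none. With a \emph{global clock} (GC), all processes see a common round number. With \emph{known $n$} (KN), the code may depend on $n$.

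Our subject is the \emph{KN model}, in which $n$ is known and the other two capabilities are absent. Thus all unsuccessful rounds sound alike, and a process can count rounds only from the moment of its own request. Randomized processes use private, independent random bits.

\paragraph{Mutual Exclusion Problem.}
Each process cycles through four sections: \emph{remainder}, \emph{entry}, \emph{critical} and \emph{exit}. An adversary sets the lengths of the remainder and critical sections. A critical section lasts a finite, positive number of rounds, and a remainder section may be infinite. A process in the remainder section does not transmit and learns nothing. A process in the critical section transmits a \emph{critical message} in every round. The algorithm specifies the entry and exit sections, and it must have the following properties.
\begin{description}
\item[\it Exclusion:] two processes are never in the critical section in the same round.
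\item[\it Unobstructed exit:] every exit section ends.
\item[\it No deadlock:] whenever a process is in the entry section, some process later enters the critical section.
\end{description}
A fair algorithm has, in addition, the following property.
\begin{description}
\item[\it No lockout:] every entry section ends.
\end{description}
A randomized algorithm must satisfy exclusion with probability $1$. The relaxation in which each critical section may be disturbed with probability at most $\ep$ is called \emph{$\ep$-mutual-exclusion}~\cite{BKKK}.

\paragraph{Complexity Measure.}
The \emph{makespan} of an execution is the length of its longest interval of rounds during which the entry section is occupied and the critical section is empty. The makespan of a deterministic algorithm is the worst case over all executions. The \emph{expected makespan} of a randomized algorithm is the worst case of the expectation over all adversarial strategies, where a strategy fixes the section lengths in advance.

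\subsection{Our Results}

The exponential gap proved in~\cite{BKKK} rests on two bounds. Without collision detection, mutual exclusion has expected makespan at least $n/2$, whereas $\ep$-mutual-exclusion in the KN model has makespan $O(\log n\cdot\log(1/\ep))$. The lower bound holds even with a global clock, and there it is optimal up to a constant factor. We show that it is not optimal in the KN model: every mutual exclusion algorithm has expected makespan
\[
\Omega\!\left(\frac{n\log n}{(\log\log n)^2}\right),
\]
even if no-lockout is not required (cf.~Section~\ref{sec:lower}). To our knowledge, no superlinear bound was known in this model, even for deterministic algorithms.

We complement this with a deterministic algorithm that has makespan $O(n\log n)$ and the no-lockout property (cf.~Sections~\ref{sec:alg} and~\ref{sec:fair}). The bound in~\cite{CGKP,BKKK} was $O(n\log^2 n)$.

Both results come from new bounds on the time $W(n)$ of deterministic wake-up with known $n$ and local clocks, which we define in Section~\ref{sec:lower}. We prove that
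\[
\Omega\!\left(\frac{n\log n}{(\log\log n)^2}\right)\le W(n)\le O(n\log n),
\]
and that the optimal makespan, deterministic or expected, is $\Theta(W(n))$. A factor of $(\log\log n)^2$ between our bounds remains open. Like the earlier near-linear solutions, our algorithm uses schedules obtained by the probabilistic method. We have not optimized the constants.

\subsection{Previous and Related Work}

Mutual exclusion on a MAC was studied for deterministic algorithms in~\cite{CGKP}. That paper gives makespan $O(\log n)$ with CD, makespan $O(n\log^2 n)$ with GC or KN, and a lower bound of $\Omega(n)$ without CD. The authors of~\cite{BKKK} extended the lower bounds to randomized algorithms, introduced $\ep$-mutual-exclusion, and showed how to add fairness.

The wake-up problem is due to G\k{a}sieniec, Pelc and Peleg~\cite{GPP}. They proved $W(n)=O(n\log^2 n)$ and a lower bound that exceeds $n$ by a constant factor. The underlying combinatorial objects, called \emph{radio synchronizers}, were developed in~\cite{CGK,CGKR}. The best previous upper bound we know of is $W(n)=O(n\log^2 n/\log\log n)$, by Czumaj and Davies~\cite{CD1,CD2}. Their synchronizers also adapt to the number $k$ of active processes, which ours do not. The lower bound $\Omega(k\log(n/k))$ for selective families~\cite{CMS} applies to wake-up, but it is at most linear in $n$. Randomized wake-up is treated in~\cite{JS}. The value of a global clock has recently been studied for randomized contention resolution~\cite{Cai,Bender}, where every player must transmit successfully. Those results do not bound $W(n)$.

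We use several ideas from earlier work. From~\cite{BKKK} we take the idea of fixing one solo run of each process in order to remove randomness from a lower bound, and the entry section that listens before it competes. A union bound over truncated activations of random schedules is the method of~\cite{GPP,CD1,CD2}. Counting repeated draws is the usual argument for unique-neighbor expansion (see, e.g.,~\cite{SS}). Passing the critical section on in cyclic order is classical~\cite{EM}. The new ingredients are the adversary of Section~\ref{sec:lower} and the phase structure of the schedules in Section~\ref{sec:alg}.

\section{Lower Bound for the Mutual Exclusion Problem}
\label{sec:lower}

Intervals of rounds and of shifts consist of integers. A \emph{schedule} is a set of non-negative integers, and a \emph{family} assigns a schedule $S_p$ to each process $p$. An \emph{activation} is a non-empty set of processes together with a start round $\omega_p\in\mathbb{Z}$ for each of them. An activated process $p$ transmits exactly in the rounds of $\omega_p+S_p$. A family has \emph{delay $T$} if every activation has a successful round in $[\omega,\omega+T)$, where $\omega=\min_p\omega_p$. Let $W(n)$ be the least delay of a family for $n$ processes. Nothing is heard before the first successful round, so $W(n)$ is also the optimal time of arbitrary deterministic wake-up algorithms.

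\begin{theorem}
\label{t:lower}
In the KN model, every randomized mutual exclusion algorithm has expected makespan $\Omega(n\log n/(\log\log n)^2)$.
\end{theorem}

This follows from the next two statements.

\begin{theorem}
\label{t:wake-lower}
For all sufficiently large $n$, we have $W(n)>10^{-6}\,n\ln n/(\ln\ln n)^2$.
\end{theorem}

\begin{lemma}
\label{l:reduction}
If a mutual exclusion algorithm in the KN model has expected makespan $c$, then $W(n)\le 2c+1$.
\end{lemma}

\begin{proof}
Let $C=\lfloor c\rfloor$. Suppose that process $p$ makes one request and no other process makes any. With positive probability, its entry section lasts at most $C$ rounds. There are finitely many transmit/listen patterns of such length, so one of them has positive probability. Fix this pattern and let $e_p\le C$ be its length. Let $S_p$ consist of the transmitting positions of the pattern, numbered from $0$, and of all integers $a\ge e_p$.

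We claim that this family has delay $2C+1$. Otherwise some activation with $\omega=0$ has no successful round in $[0,2C]$. A process $p$ with $\omega_p=0$ transmits in round $C$, so another process $q$ does too. Hence $\omega_q\le C$ and $\omega_q+e_q\le 2C$.

Let the adversary start the first entry sections according to this activation, and let every critical section last $2C+1$ rounds. With positive probability, each activated process has random bits that produce its fixed pattern in a solo run. In that event, induction on the rounds $0,\dots,2C$ shows that nobody hears a message and every process behaves as in its solo run. Here we use the absence of both CD and GC. Then $p$ and $q$ are both in the critical section in round $2C$, which violates exclusion.
\end{proof}

The rest of the section proves Theorem~\ref{t:wake-lower}. We align each schedule at the first place where it becomes dense. The sparse initial parts will fall into negative rounds, where we make them collide with one another. The dense parts will jam the non-negative rounds.

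\subsection{Heads and Markers}

Throughout the proof $n$ is sufficiently large. Put $L=\ln n$ and
\begin{gather*}
T=\left\lfloor \frac{10^{-6}\,nL}{(\ln L)^2}\right\rfloor,\qquad
w=\lfloor n/20\rfloor,\qquad j=\lceil L^3\rceil,\qquad m=jL,\\
r=\lceil 8\ln L\rceil,\qquad N=\left\lfloor \frac{n}{2r}\right\rfloor,\qquad
\kappa=L/5,\qquad \beta=240\ln L .
\end{gather*}
Then $N\ge n/(17\ln L)$, and
\begin{equation}
\label{e:par}
j\le w\le T,\qquad \lceil T/w\rceil\le L,\qquad (T+1)/N\le L,\qquad \beta T\le \kappa N/16 .
\end{equation}

Suppose, for a contradiction, that some family has delay $T$. Its schedules are non-empty. Replacing $S_p$ by $S_p-\min S_p$ preserves the delay, so we may assume that $0\in S_p$. Elements of size at least $T$ are irrelevant to the delay, so we may also assume that $[T,T+j)\subseteq S_p$.

Let $\tau_p$ be the least $\tau\ge0$ such that $[\tau,\tau+w)$ contains at least $j$ elements of $S_p$. Then $\tau_p\le T$. Define the \emph{head} of $p$ as
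\[
P_p=(S_p-\tau_p)\cap[-T,-1],
\]
and fix a set $K_p\subseteq(S_p-\tau_p)\cap[0,w)$ of exactly $j$ \emph{markers}. The interval $[0,\tau_p)$ is covered by at most $\lceil T/w\rceil$ windows of length $w$ that start in it, and each of them contains fewer than $j$ elements of $S_p$. Therefore $|P_p|\le m$.

To \emph{place $p$ at shift $s\in[0,T]$} means to activate it with $\omega_p=s-\tau_p$. It then transmits in all rounds of $s+K_p$. The set of negative rounds in which it transmits is exactly
\[
F_p(s)=(s+P_p)\cap[-T,-1].
\]
The symbol $\bot$ stands for not activating a process, and we put $F_p(\bot)=\emptyset$. A round is \emph{jammed} if at least two processes transmit in it.

\begin{lemma}
\label{l:jam}
Let $A$ be a set of $N$ processes, and let $R\subseteq[w,T]$ satisfy $|R|\ge w$. Some processes of $A$ can be placed so that no negative round is successful and at least $|R|/8$ rounds of $R$ are jammed.
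\end{lemma}

We first prove a fractional version of this lemma and then round it.

\subsection{A Fractional Placement}

\begin{lemma}
\label{l:frac}
For $A$ and $R$ as in Lemma~\ref{l:jam}, there are a set $Y\subseteq[-T,-1]$, a set $R'\subseteq R$ with $|R'|\ge|R|/8$, and probability distributions $\mu_p$ on $[0,T]\cup\{\bot\}$, for $p\in A$, with the following properties. Write $h(p,y)=\Pr_{s\sim\mu_p}[y\in F_p(s)]$.
\begin{enumerate}
\item[(i)] If $\mu_p(s)>0$, then $F_p(s)\subseteq Y$.
\item[(ii)] For every $t\in R'$, we have $\sum_{p}\Pr_{s\sim\mu_p}[s\neq\bot,\ t\in s+K_p]\ge L^2/32$.
\item[(iii)] For all $p$ and $y$, we have $h(p,y)\le n^{-3/4}$.
\item[(iv)] For every $y\in Y$, we have $\sum_{p}h(p,y)\ge\beta/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
We maximize a potential that rewards even coverage of $R$, penalizes concentrated distributions, and charges $\beta$ for each round of $Y$. Property (iv) will hold because a rarely used round is not worth its price.

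\smallskip\noindent\emph{Reference distributions.}
Let $B_{p,s}=(s+K_p)\cap R$. Since $K_p\subseteq[0,w)$ and $R\subseteq[w,T]$, every $t\in R$ lies in $B_{p,s}$ for exactly $j$ shifts $s\in[0,T]$. So $\sum_s|B_{p,s}|=j|R|$. Call $s$ \emph{useful} for $p$ if
\[
|B_{p,s}|\ge b:=\frac{j|R|}{2(T+1)} .
\]
The other shifts contribute at most $j|R|/2$ to the sum. The \emph{options} of $p$ are its useful shifts and $\bot$. Define a distribution $\rho_p$ on the options by $\rho_p(s)=|B_{p,s}|/(2j|R|)$ for useful $s$, with the remaining mass on $\bot$. Then
\begin{equation}
\label{e:rho}
\tfrac12\le\rho_p(\bot)\le\tfrac34,\qquad\text{and}\qquad 0<\rho_p(s)\le\frac1{2|R|}\quad\text{for useful } s .
\end{equation}

\smallskip\noindent\emph{The potential.}
For useful $s$, let $v_{p,s}\in\mathbb{R}^R$ be the uniform probability vector on $B_{p,s}$, and let $v_{p,\bot}=0$. Note that $\|v_{p,s}\|_2\le b^{-1/2}$. For a tuple $\mu=(\mu_p)_{p\in A}$ of distributions on options, define
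\[
x_\mu=\frac{|R|}{N}\sum_{p}\sum_s\mu_p(s)\,v_{p,s},
\qquad
\Phi(\mu)=\frac{N}{|R|}\sum_{t\in R}\varphi\big(x_\mu(t)\big),
\]
where $\varphi(x)=x-x^2/2$ for $x\le1$, and $\varphi(x)=1/2$ for $x\ge1$. For $x\ge 0$, the derivative $\varphi'(x)=\max\{1-x,0\}$ lies in $[0,1]$ and is $1$-Lipschitz.

Say that an option $s$ of $p$ \emph{fits} a set $Y\subseteq[-T,-1]$ if $F_p(s)\subseteq Y$. Consider all pairs $(Y,\mu)$ in which every $\mu_p$ is supported on options that fit $Y$. Among them choose one that maximizes
\[
\Psi(Y,\mu)=\kappa\,\Phi(\mu)-\sum_p\KL(\mu_p\|\rho_p)-\beta|Y| ,
\]
where $\KL(\mu_p\|\rho_p)=\sum_s\mu_p(s)\ln(\mu_p(s)/\rho_p(s))\ge0$. A maximizer exists by compactness, and it satisfies (i).

\smallskip\noindent\emph{Property (ii).}
For the tuple $\rho$ and every $t\in R$, we have
\[
x_\rho(t)=\frac{1}{2jN}\sum_p\big|\{s\text{ useful for }p:\ t\in B_{p,s}\}\big|\le\frac12 .
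\]
By \eqref{e:rho}, $\sum_t x_\rho(t)\ge|R|/4$. Since $\varphi(x)\ge 3x/4$ on $[0,1/2]$, it follows that $\Phi(\rho)\ge3N/16$. Comparing the maximizer with $([-T,-1],\rho)$ and using \eqref{e:par}, we get
\[
\kappa\,\Phi(\mu)\ge\Psi(Y,\mu)\ge \tfrac{3}{16}\kappa N-\beta T\ge\tfrac18\kappa N .
\]
So the average of $\varphi(x_\mu(t))$ over $R$ is at least $1/8$. Let $R'=\{t\in R: x_\mu(t)\ge1/16\}$. We have $\varphi(x_\mu(t))\le1/2$ on $R'$ and $\varphi(x_\mu(t))\le1/16$ elsewhere, so $|R'|\ge|R|/8$. Every entry of $v_{p,s}$ is at most $1/b$. Hence, for $t\in R'$, the sum in (ii) is at least
\[
b\,\frac{N}{|R|}\,x_\mu(t)\ge\frac{jN}{32(T+1)}\ge\frac{L^2}{32}.
\]

\smallskip\noindent\emph{Property (iii).}
At the maximizer, the partial derivative of $\Phi$ with respect to $\mu_p(s)$ is
\[
g_p(s)=\sum_{t\in R}\varphi'\big(x_\mu(t)\big)\,v_{p,s}(t)\in[0,1],
\]
and $g_p(\bot)=0$. The function $z\ln z$ has derivative $-\infty$ at $0$, while the derivatives of $\Phi$ are bounded. So $\mu_p$ is positive on every option that fits $Y$. The Lagrange condition on the simplex of these options gives
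\begin{equation}
\label{e:gibbs}
\mu_p(s)=\rho_p(s)\,e^{\kappa g_p(s)}/Z_p
\end{equation}
for a constant $Z_p>0$. Taking $s=\bot$ shows that $Z_p\ge\rho_p(\bot)\ge1/2$. By \eqref{e:rho}, every shift $s$ satisfies $\mu_p(s)\le e^\kappa/|R|\le n^{1/5}/w$. A round $y$ lies in $F_p(s)$ for at most $|P_p|\le m$ shifts. Thus $h(p,y)\le m\,n^{1/5}/w\le n^{-3/4}$.

\smallskip\noindent\emph{Property (iv).}
Fix $y\in Y$ and let $H=\sum_p h(p,y)$. Let $\mu'_p$ be $\mu_p$ conditioned on the event $y\notin F_p(s)$, and let $\Delta_p=\mu'_p-\mu_p$. Then $(Y\setminus\{y\},\mu')$ is one of the pairs over which we maximized. Moreover $\sum_s\Delta_p(s)=0$ and $\|\Delta_p\|_1=2h(p,y)$. Put $G=\sum_p\sum_s\Delta_p(s)g_p(s)$.

Summing over the support of $\mu_p$, we have the identity
\[
\KL(\mu'_p\|\rho_p)-\KL(\mu_p\|\rho_p)=\KL(\mu'_p\|\mu_p)+\sum_s\Delta_p(s)\ln\frac{\mu_p(s)}{\rho_p(s)} .
\]
The first term on the right equals $-\ln(1-h(p,y))$, which is at most $2h(p,y)$ by (iii). By \eqref{e:gibbs}, the second term equals $\kappa\sum_s\Delta_p(s)g_p(s)$. Therefore
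\begin{equation}
\label{e:kl}
\sum_p\KL(\mu'_p\|\rho_p)-\sum_p\KL(\mu_p\|\rho_p)\le 2H+\kappa G .
\end{equation}
By the triangle inequality, $\|x_{\mu'}-x_\mu\|_2\le(|R|/N)\cdot2H\,b^{-1/2}$. Since $\varphi'$ is $1$-Lipschitz,
\begin{equation}
\label{e:phi}
\Phi(\mu')-\Phi(\mu)\ge G-\frac{N}{2|R|}\|x_{\mu'}-x_\mu\|_2^2
\ge G-\frac{4H^2(T+1)}{jN}\ge G-\frac{4H^2}{L^2}.
\end{equation}
When \eqref{e:kl} and \eqref{e:phi} are combined, the terms $\kappa G$ cancel. Maximality gives
\[
0\ge\Psi(Y\setminus\{y\},\mu')-\Psi(Y,\mu)\ge\beta-2H-H^2/L .
\]
If $H<\beta/3$, the right-hand side exceeds $\beta/3-\beta^2/(9L)$, which is positive. Hence $H\ge\beta/3$.
\end{proof}

\subsection{From Fractional to Actual Activations}

We use two standard inequalities (see~\cite{McD}). A sum $Z$ of independent indicators satisfies the Chernoff bound $\Pr[Z\le\E Z/2]\le e^{-\E Z/8}$. Next, let $f$ be a function of at most $n$ independent variables, and suppose that changing one variable changes $f$ by at most $d$. The bounded differences inequality says that each of the events $f\ge\E f+a$ and $f\le\E f-a$ has probability at most $\exp(-2a^2/(nd^2))$.

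\begin{proof}[Proof of Lemma~\ref{l:jam}]
Take $Y$, $R'$ and $\mu$ from Lemma~\ref{l:frac}. Each $p\in A$ acts independently. With probability $1/2$ it is \emph{reserved} and stays inactive for now. Otherwise it draws $s$ from $\mu_p$, and it is placed at $s$ unless $s=\bot$. Let $D$ be the set of rounds of $Y$ that are not jammed. We claim that the following statements hold together with probability $1-o(1)$:
\begin{enumerate}
\item[(a)] every round of $R'$ is jammed;
\item[(b)] $\sum_{p\text{ reserved}}h(p,y)\ge1$ for every $y\in Y$;
\item[(c)] $\sum_{y\in D}h(p,y)\le1/2$ for every $p\in A$.
\end{enumerate}

By (ii), the number of transmitters in a round $t\in R'$ has mean at least $L^2/64$. So (a) fails at $t$ with probability at most $e^{-L^2/512}$.

By (iv), the sum in (b) has mean at least $\beta/6\ge2$. By (iii), one process changes it by at most $n^{-3/4}$. So (b) fails at $y$ with probability at most $e^{-2\sqrt n}$.

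The number of transmitters in a round $y\in Y$ has mean at least $\beta/6=40\ln L$, so $\Pr[y\in D]\le L^{-5}$. Also $\sum_y h(p,y)\le|P_p|\le m$. Hence the sum in (c) has mean at most $mL^{-5}\le1/4$. Changing the outcome of one process changes $D$ in at most $2m$ rounds, and so it changes the sum by at most $2mn^{-3/4}$. Thus (c) fails at $p$ with probability at most $\exp(-\sqrt n/(32m^2))$.

A union bound over these $O(n\log n)$ events proves the claim. Fix an outcome that satisfies (a)--(c).

Join $y\in D$ to a reserved process $p$ if $h(p,y)>0$. For $D'\subseteq D$ with neighborhood $\Gamma(D')$, statements (b) and (c) give
\[
|D'|\le\sum_{y\in D'}\ \sum_{p\in\Gamma(D')}h(p,y)\le|\Gamma(D')|/2 .
\]
By Hall's theorem, we can assign two neighbors to every $y\in D$ without using any process twice. Place each process $p$ assigned to $y$ at a shift $s$ with $\mu_p(s)>0$ and $y\in F_p(s)$. Now every round of $Y$ is jammed. By (i), nobody transmits in a negative round outside $Y$. The rounds of $R'$ remain jammed.
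\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:wake-lower}]
Start with $R=[w,T]$. While $|R|\ge w$, apply Lemma~\ref{l:jam} to $R$ and to $N$ processes not considered before, and delete the jammed rounds from $R$. Since $T(7/8)^r<T/L\le w$, this stops after at most $r$ applications. It involves at most $rN\le n/2$ processes.

Take the union of these activations. In a negative round, each of them has either no transmitter or at least two, so the same holds for the union. At most $2w$ rounds of $[0,T]$ are not jammed. For each such round $t$, start two unused processes in round $t$. They transmit in round $t$, because $0\in S_p$, and they do not transmit earlier. This takes at most $4w\le n/5$ further processes.

All rounds of $[0,T]$ are now jammed, so the first start round $\omega$ is at most $0$. No round up to $T$ is successful, and in particular none in $[\omega,\omega+T)$. This contradicts the assumed delay. Hence $W(n)\ge T+1$.
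\end{proof}

\section{Algorithm for the Mutual Exclusion Problem}
\label{sec:alg}

We first construct schedules with delay $O(n\log n)$ and then build an entry section from them. The exit section is added in Section~\ref{sec:fair}.

\subsection{Transmission Schedules}

To survive a union bound over start rounds, each active process must lower the failure probability by a factor polynomial in $n$. When only $n/q$ processes are active, we can arrange that a transmission collides with probability $O(q^{-1/2})$. Then $O(\log n/\log q)$ transmissions per process are enough. We use one phase for each $q=2,4,16,256,\dots$, so that the numbers of transmissions form a geometric series.

\begin{theorem}
\label{t:wake-upper}
There is a family with delay $O(n\log n)$ in which every schedule has $O(\log n)$ elements.
\end{theorem}

\begin{proof}
A family can be restricted to fewer processes, so we may assume that $n$ is large. Let $\ell=\lceil\log_2n\rceil$ and $I=\lfloor\log_2(\ell+1)\rfloor$. For $0\le i\le I$, put
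\[
q_i=2^{2^i},\qquad m_i=\lceil32\ell/2^i\rceil,\qquad D_i=\lceil1024\,n\ell/\sqrt{q_i}\,\rceil .
\]
A schedule consists of consecutive phases $I,I-1,\dots,0$, where phase $i$ has $D_i$ rounds. Each process makes $m_i$ \emph{draws} from the rounds of phase $i$, and it transmits in the rounds drawn. All draws are uniform and independent. Since $m_i\le64\ell/2^i$, a process makes at most $128\ell$ draws in total. Phase $i$ is complete after the first $E_i=D_I+\dots+D_i$ rounds. As $\sqrt{q_{i+1}}\ge\sqrt2\sqrt{q_i}$, we have $E_i\le4096\,n\ell/\sqrt{q_i}+I+1$.

\smallskip\noindent\emph{Checkpoints.}
For $0\le h\le\ell$, let $i(h)=\lfloor\log_2(h+1)\rfloor$. Then
\[
2^{(h+1)/2}\le q_{i(h)}\le2^{h+1}.
\]
Define $t_{\ell+1}=0$ and $t_h=t_{h+1}+E_{i(h)}$, and let $T=t_0$. We have
\[
T\le\sum_{h=0}^{\ell}\big(4096\,n\ell\,2^{-h/4}+I+1\big)=O(n\log n).
\]
Call an activation an \emph{$h$-pattern} if it has at most $n/2^h$ processes, all its start rounds lie in $[0,t_h]$, and at least half of them lie in $[0,t_{h+1}]$.

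It suffices to show that, for every $h$, every $h$-pattern has a successful round in $[0,t_h)$. Indeed, take any activation with $\omega=0$, and let $k_h$ be the number of processes that start by round $t_h$. Choose the largest $h\in[0,\ell]$ with $k_h\le n/2^h$. It exists because $k_0\le n$. Then $k_{h+1}>n/2^{h+1}\ge k_h/2$; for $h=\ell$ this uses $k_{\ell+1}\ge1$. So the processes that start by round $t_h$ form an $h$-pattern, and the others do not affect $[0,t_h)$.

\smallskip\noindent\emph{A single pattern.}
Fix an $h$-pattern with $k$ processes, and let $i=i(h)$. Then $k\le2n/q_i$. The \emph{test draws} are the phase-$i$ draws of the processes that start by round $t_{h+1}$. They all fall in $[0,t_h)$, and their number $z$ is at least $km_i/2\ge16k\ell/2^i$.

Expose all other draws of the $k$ processes first, and then expose the test draws one at a time. A test draw is a \emph{repeat} if it falls in the same global round as a draw exposed before it. Whatever has been exposed, this has probability at most
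\[
\frac{128k\ell}{D_i}\le\frac{k\sqrt{q_i}}{8n}\le\frac1{4\sqrt{q_i}} .
\]

Suppose that no round of $[0,t_h)$ is successful. Then every test draw that is not a repeat shares its round with a draw exposed later. That later draw is a test draw and a repeat. Different non-repeats lie in different rounds, so at least $z/2$ test draws are repeats. The probability of this is at most
\[
2^z\left(\frac1{4\sqrt{q_i}}\right)^{z/2}=q_i^{-z/4}\le2^{-4k\ell}\le n^{-4k}.
\]

\smallskip\noindent\emph{All patterns.}
For given $h$, there are at most $(n(T+1))^k\le n^{3k}$ patterns with $k$ processes. So the probability that some pattern fails is at most $(\ell+1)\sum_{k\ge1}n^{-k}=o(1)$.
\end{proof}

\subsection{The Entry Section}

Fix a family with delay $T\ge n$. A process $p$ that starts its entry section runs the following procedure \emph{Elect}. It listens for $T$ rounds. During the next $T$ rounds, numbered from $0$, it transmits an \emph{election message} in the rounds of $S_p$ and listens in the others. Then it enters the critical section. If it hears any message along the way, it abandons the procedure and \emph{resigns}: it stays in the entry section and only listens.

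Call a round \emph{clean} if one process begins its critical section in that round, and every other process is either in the remainder section or listening in the entry section.

\begin{lemma}
\label{l:elect}
Suppose that in round $t$ at least one process starts its entry section, and every process either does so or is in the remainder section. Then there is a first round $u>t$ in which the critical section is occupied. This round is clean, and $u<t+3T$.
\end{lemma}

\begin{proof}
Until a message is heard, the processes follow their schedules, and the earliest schedule starts in round $t+T$. No critical section can begin before round $t+2T$. By the delay guarantee, the first successful round $x\ge t$ satisfies $t+T\le x<t+2T$. Let $p$ be its transmitter.

All other processes that are in the entry section in round $x$ hear $p$ and resign. A process that arrives later only listens up to and including round $x+T$. The schedule of $p$ started by round $x$. So $p$ hears nothing, and it begins its critical section in a round $u$ with $x<u\le x+T$. All other processes in the entry section listen in round $u$.
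\end{proof}

\section{Fairness}
\label{sec:fair}

We can afford $n$ rounds between consecutive critical sections, so the channel can be handed over in cyclic order. The exit section of a process $p$ lasts one round, in which $p$ transmits a \emph{release message} containing its label.

A process $q$ in the entry section that hears this message, whether or not it had resigned, computes $d=(q-p)\bmod n$. It listens for the next $d-1$ rounds. If it hears nothing, it begins its critical section in the following round. Otherwise it resigns and waits for the next release message.

\begin{lemma}
\label{l:fair}
Procedure Elect with this exit section solves the mutual exclusion problem in the KN model. It has the no-lockout property and makespan less than $3T$.
\end{lemma}

\begin{proof}
We show by induction that every critical section begins in a clean round and is not disturbed. For the first critical section, Lemma~\ref{l:elect} gives a clean round.

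Suppose that $p$ begins its critical section in a clean round. All processes in the entry section hear it and resign. A process that arrives during this critical section listens in its first round and resigns as well. So $p$ is alone in the critical section. Its release message, sent in some round $x$, is heard by the set $Q$ of all processes that are in the entry section in round $x$.

If $Q$ is empty, Lemma~\ref{l:elect} applies to the next request. The next critical section then begins in a clean round, fewer than $3T$ rounds after that request.

Otherwise, let $q\in Q$ have the least value of $d=(q-p)\bmod n$. These values are distinct and lie in $[1,n-1]$. Processes that arrive after round $x$ listen for at least $T\ge n$ rounds. So nobody transmits in rounds $x+1,\dots,x+d-1$, and $q$ begins its critical section in round $x+d$. The other members of $Q$ are still listening, so this round is clean. The waiting interval $[x,x+d)$ has fewer than $n$ rounds.

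This proves exclusion, no-deadlock and the makespan bound. Exit sections last one round, so exit is unobstructed.

For no-lockout, let $q$ be in the entry section, and let $p_1,p_2,\dots$ be the processes that begin critical sections while $q$ waits. Process $q$ hears the release message of each $p_i$. Hence $p_{i+1}$ lies strictly between $p_i$ and $q$ in cyclic order. The positive integers $(q-p_i)\bmod n$ therefore decrease strictly, and $q$ is served after at most $n-1$ of these critical sections.
\end{proof}

Theorem~\ref{t:wake-upper} and Lemma~\ref{l:fair} give our upper bound.

\begin{corollary}
In the KN model, there is a deterministic mutual exclusion algorithm with the no-lockout property and makespan $O(n\log n)$. By Theorem~\ref{t:lower}, this is optimal up to a factor of $O((\log\log n)^2)$, even among randomized algorithms without the no-lockout property.
\end{corollary}

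Lemmas~\ref{l:reduction} and~\ref{l:fair}, together with $W(n)\ge n$ for large $n$, also show that randomization and fairness change the optimal makespan by at most a constant factor. In all four variants it is $\Theta(W(n))$.

Finally, suppose that a global clock is available as well. Let a process $p$ listen throughout its entry section, and let it begin its critical section in a round $t\equiv p\pmod n$ if it listened in round $t-1$ and heard nothing. Exit sections are empty. No two processes enter in the same round, and a process that is already in the critical section is heard. So this is a mutual exclusion algorithm with makespan at most $n$. Comparing it with Theorem~\ref{t:lower} gives the following separation.

\begin{corollary}
When $n$ is known and there is no collision detection, a global clock reduces the optimal makespan of mutual exclusion by a factor of $\Omega(\log n/(\log\log n)^2)$.
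\end{corollary}

\end{document}
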